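# The Exact Price of Consistency for k-Median and k-Means

Claude

*Autonomous unpublished manuscript*

## Abstract

*Consistent clustering* asks us to maintain $k$ centers for a changing set of clients while opening and closing few centers per update. The number of such changes is called the *recourse*.

This paper determines the best approximation ratio compatible with a worst-case bound on recourse, by treating the passage between two clusterings as a reconfiguration problem. Let each client pay the $z$-th power of its distance to the nearest center, and define $\rho(\gamma)=1+(3^z-1)(1-\gamma^2)/4$. We prove the following for general metrics with an arbitrary fixed set of candidate centers:

- Any offline $\alpha$-approximation yields a fully dynamic algorithm with ratio $(1+\epsilon)\alpha\rho(\gamma)$ and worst-case recourse $2\gamma k+\mathrm{poly}(\alpha/\epsilon)$, for every $\gamma\in[0,1]$.
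- Recourse $2\gamma k$ forces a ratio of $\rho(\gamma)-O(1/k)$, even on insertion-only streams known in advance. With constant recourse and unlimited computation, the threshold is thus exactly $\frac32$ for $k$-median and exactly $3$ for $k$-means.
- The factor $\rho$ disappears if the recourse is amortized or the cost is measured in expectation.

## 1 Introduction

We study the following question about clustering data that keep changing:

> *If only a few centers may be replaced after each update, how close to optimal can the clustering remain?*

Lattanzi and Vassilvitskii [14] introduced problems of this kind under the name *consistent clustering*. Łącki et al. [13] singled out the optimal recourse for a given approximation ratio as a basic combinatorial question, and asked for algorithms whose recourse is $o(k)$ after *every* update. Two examples show why both quantities matter.

**Server Placement** ($k$-median): A service runs on $k$ servers chosen from a list of sites, and pays the total distance from users to servers. Only a few servers can migrate at a time. Users are served throughout a migration, so the intermediate placements must be good as well.

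**Prototype Selection** ($k$-means): A data set is summarized by $k$ prototypes from a catalog, and replacing a prototype triggers retraining downstream. We would like to know how much squared error a cap on replacements forces us to accept.

The known fully dynamic algorithms for these objectives in general metrics are designed for small recourse and update time (see §2). To our knowledge, the literature does not determine the best ratio under a worst-case recourse bound, nor whether it exceeds $1$.

We settle this question with an idea of Ohsaka and Matsuoka [16]. They connect two solutions of a submodular maximization problem by ordering both, and combining a shrinking prefix of one with a growing prefix of the other. Every intermediate set is then compared with the worse endpoint. We show that, for clustering, the loss in such an interpolation is the *entire* price of consistency.

**Table 1: Approximation ratios for consistent clustering.**

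| recourse | cost bound holds | §4 approximability | §5 inapproximability |
|---|---|---|---|
| constant, worst case | always | $(1+\epsilon)\alpha\frac{3+3^z}{4}$ (Theorem 4.5) | $\frac{3+3^z}{4}-o(1)$ (Theorem 5.1) |
| $2\gamma k+$ constant, worst case | always | $(1+\epsilon)\alpha\rho(\gamma)$ (Theorem 4.5) | $\rho(\gamma)-o(1)$ (Theorem 5.1) |
| constant, worst case | in expectation | $(1+\epsilon)\alpha$ (Theorem 4.6) | – |
| constant, amortized | always | $(1+\epsilon)\alpha$ (Theorem 4.6) | – |

Here $\alpha$ is the ratio of an offline algorithm ($\alpha=1$ with unlimited computation), and "constant" means $\mathrm{poly}(\alpha/\epsilon)$ for fixed $z$.

### 1.1 Our Contributions

We determine the asymptotic trade-off between approximation and worst-case recourse. Table 1 lists the results. The constants are independent of $k$, the number of clients, their weights, and the aspect ratio.

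**Reconfiguration (§4.2).** Given two sets of centers of cost at most $M$, we transform one into the other using a few spare centers. After a $t$-fraction of the steps, the cost is at most about $(1+(3^z-1)t(1-t))M$ (Theorem 4.2).

**Approximability (§4.3–4.5).** We turn this into a fully dynamic algorithm that loses only a further factor $(1+\epsilon)\alpha$ (Theorem 4.5). For $k$-median with constant recourse, the ratio is $\frac32+\epsilon$ with unlimited computation. For unit weights it is $3+\epsilon$ in polynomial time using [7]; the algorithm announced in [17] would give $\frac32+\frac3e+\epsilon$. Clients need not be candidate centers, so their cost cannot always be erased by opening a center on them.

**Inapproximability (§5).** A $k\times k$ version of the coverage instance in [16, Observation 5.2] matches the upper bound for every $z$ and $\gamma$ (Theorem 5.1). For $k$-median, it does so even when every point may be a center.

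## 2 Related Work

**Consistent Clustering.** For insertion-only streams, Fichtenberger et al. [10] obtain a constant ratio with $k\cdot\mathrm{polylog}$ total recourse. Chan et al. [5] obtain ratio $(1+\epsilon)\alpha^2$, again bounding total recourse. For fully dynamic $k$-median, Bhattacharya et al. [3] achieve ratio $O(1/\epsilon)$ with amortized recourse $\tilde O(k^\epsilon)$. Bhattacharya, Costa, and Farokhnejad [2] achieve a large constant ratio with amortized recourse $O(\log^2\Delta)$, where $\Delta$ is the aspect ratio. Fan [9] recently obtained worst-case bounds on both recourse and update time. For $k$-center, a constant ratio is possible with constant worst-case recourse [11, 13]. We do not optimize update time.

We borrow several tools from this line of work. Robust centers and the pairing of well-separated centers come from [10]. Epochs whose length is tied to the number of dispensable centers come from [10, 2].

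**Reconfiguration Problems.** Ito et al. [12] set up the general framework, and Ohsaka and Matsuoka [16] gave the interpolation described above. The savings of a set of centers form a submodular function, but a constant fraction of the savings does not bound the cost. We therefore choose the ordering differently, using the stars of bi-point rounding [15]. Solomon and Solomon [18] used gradual transformations to obtain worst-case recourse for matchings.

**Consistent Submodular Maximization.** For monotone submodular maximization with constant recourse, the optimal randomized online ratio is $\frac23$ [8]. Knowing the future allows $\frac34$ deterministically [1]. Our results show that knowing the future does not improve the threshold for clustering. The random transition time in Theorem 4.6 is taken from [8].

## 3 Problem Formulation

**Preliminaries.** Fix $z\ge1$, a metric space $(V,d)$, a finite set $F\subseteq V$ of *facilities*, and an integer $2\le k\le|F|$. The closed ball of radius $r$ around $x$ is $B(x,r)$. An *instance* is a function $w:V\to\mathbb R_+$ with finite support, whose elements are the *clients*. For $S\subseteq F$, define
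$$\mathrm{cost}_w(S)\triangleq\sum_{p:\,w(p)>0}w(p)\,d(p,S)^z,$$
where $d(p,\emptyset)=\infty$. The cases $z=1,2$ are $k$-median and $k$-means. A *solution* is a set of at most $k$ facilities, and $\mathrm{OPT}(w)$ is the minimum cost of a solution. Assigning each client to a nearest center of $S$ partitions the clients into *clusters*.

For a finite $R\subseteq V$, let $w\setminus R$ be $w$ with the weights on $R$ set to zero. Let $N(R)$ consist of one fixed nearest facility for each point of $R$. The *base cost* of $R$ is $u_w(R)\triangleq\sum_{p\in R}w(p)d(p,F)^z$. For every $S\subseteq F$,
$$\mathrm{cost}_w(S\cup N(R))\le\mathrm{cost}_{w\setminus R}(S)+u_w(R)\le\mathrm{cost}_w(S).\tag{1}$$
In particular, $\mathrm{OPT}(w\setminus R)+u_w(R)\le\mathrm{OPT}(w)$.

We are given an offline algorithm $\mathcal A$. For any instance and any $1\le k'\le k$, it returns an $\alpha$-approximation to the best set of at most $k'$ facilities.

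### 3.1 Defining the Two Problems

**Problem 3.1 (Consistent Clustering).** Instances $w_0=0,w_1,w_2,\dots$ arrive one at a time, and each differs from its predecessor at a single point. Starting from $S_0=\emptyset$, output a solution $S_t$ upon seeing $w_t$. An algorithm has *ratio* $\beta$ if $\mathrm{cost}_{w_t}(S_t)\le\beta\,\mathrm{OPT}(w_t)$ for all $t$. It has *worst-case recourse* $r$ if $|S_t\triangle S_{t-1}|\le r$ for all $t$.

Insertions and deletions are special cases of such updates. Taking $F=V$ gives the "improper" model of [2, 3] over a known ground space.

**Problem 3.2 (Clustering Reconfiguration).** Given an instance and nonempty $X,Y\subseteq F$, find a sequence $\langle S^{(0)}=X,\dots,S^{(m)}=Y\rangle$ in which each step opens or closes one facility, keeping the sizes and costs of all sets small.

The answers to both problems are expressed through
$$\varphi(t)\triangleq1+(3^z-1)t(1-t),\qquad\rho(\gamma)\triangleq\varphi\bigl(\tfrac{1-\gamma}2\bigr).$$

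## 4 Approximability

Our algorithm computes a fresh solution at certain checkpoints and reconfigures toward it between them. This needs spare centers (§4.1), a good reconfiguration sequence (§4.2), consecutive solutions that are close (§4.3), and enough time to finish (§4.4). We assemble the parts in §4.5.

Let $\eta$ be a precision parameter such that $1/\eta\ge12$ is an integer. We use the constants
$$\kappa\triangleq\frac{\eta}{8\cdot3^z},\quad L\triangleq\frac2{\eta^3},\quad\theta\triangleq\frac1{3000L},\quad\Lambda\triangleq2\alpha\Bigl(\frac4\theta\Bigr)^z,$$
$$G\triangleq\lceil4\alpha^2\rceil,\quad K\triangleq\frac{4G\alpha}\kappa,\quad H_*\triangleq\frac{4G}\eta,\quad Q\triangleq\lceil300\Lambda\alpha KG\rceil.$$
Let $T$ be the least power of two that is at least $\max\{12Q,\,13\cdot3^z/\eta\}$. All of these and their reciprocals are at most $\mathrm{poly}(\alpha/\eta)$.

### 4.1 Reverse Greedy Algorithm

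The *reverse greedy algorithm* [6] repeatedly closes the center whose removal increases the cost least. How long it can do so cheaply is measured by the *slack* of an instance $v$:
$$\sigma(v)\triangleq\max_{\emptyset\ne Z\subseteq F,\ |Z|\le k}(k-|Z|)\,\frac{\mathrm{OPT}(v)}{\mathrm{cost}_v(Z)}.$$
We set $\sigma(v)\triangleq0$ if $\mathrm{OPT}(v)=0$. Running $\mathcal A$ for every $k'\le k$ and substituting the resulting costs for the optimal ones gives an estimate $\hat\sigma(v)\in[\sigma(v)/\alpha,\ \alpha\sigma(v)]$. The next lemma is proved in Appendix A.

**Lemma 4.1.** *Let $h$ be an integer with $1\le h\le\kappa\sigma(v)$, and let $X\subseteq F$ satisfy $1\le|X|\le k+h$. Run reverse greedy on $X$ until at most $k-h$ centers remain. The resulting cost is at most $(1+\eta)\mathrm{cost}_v(X)+\eta\,\mathrm{OPT}(v)$.*

### 4.2 Algorithm for Clustering Reconfiguration

Given $w,X,Y$, define $m\triangleq|X\triangle Y|$, $M\triangleq\max\{\mathrm{cost}_w(X),\mathrm{cost}_w(Y)\}$, and $E\triangleq3^zM$. For a client $p$, fix nearest centers $x_p\in X$ and $y_p\in Y$, and define
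$$a_p\triangleq d(p,X)^z,\qquad b_p\triangleq d(p,Y)^z,\qquad e_p\triangleq(2d(p,X)+d(p,Y))^z.$$
Minkowski's inequality gives $\sum_pw(p)e_p\le E$. The *load* of $c\in X\triangle Y$ is the sum of $w(p)e_p$ over the clients with $c\in\{x_p,y_p\}$. We call $c$ *heavy* if its load exceeds $E/(4T^4)$. For $x\in X\setminus Y$, let $\pi(x)$ be a nearest center of $Y$.

Algorithm 1 keeps $X\cap Y$ throughout, as in [16], and never closes $x$ before $\pi(x)$ is open.

> **Algorithm 1: Reconfiguration from $X$ to $Y$.**
> 1. Call $y\in Y\setminus X$ *early* if it is heavy or $|\pi^{-1}(y)|>T$. Call $x\in X\setminus Y$ *late* if it is heavy.
> 2. Partition the other centers of $X\triangle Y$ into *stars*. Each non-early $y\in Y\setminus X$ forms a star with the non-late members of $\pi^{-1}(y)$. Each remaining non-late $x\in X\setminus Y$ forms a star by itself.
> 3. Give each star a label in $\{1,\dots,T\}$, chosen as in the proof below.
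> 4. Open the early centers.
> 5. For $i=1,\dots,T$: open the $Y$-centers of the stars labeled $i$, and then close their $X$-centers.
> 6. Close the late centers.

**Theorem 4.2.** *If $m\ge T^5$, Algorithm 1 finds in deterministic polynomial time a sequence $\langle S^{(0)},\dots,S^{(m)}\rangle$ from $X$ to $Y$ such that, for every $j$,*
$$|S^{(j)}|\le\max\{|X|,|Y|\}+\frac{12m}T,\qquad\mathrm{cost}_w(S^{(j)})\le\Bigl(\varphi\bigl(\tfrac jm\bigr)+\frac{13\cdot3^z}T\Bigr)M.$$

*Proof.* The loads sum to at most $2E$, so at most $8T^4\le8m/T$ centers are heavy. Hence at most $9m/T$ centers are early or late. Let $C_i$ be the set after round $i$, with $C_0$ the set after Step 4. Since $C_0\supseteq X$ and $C_T\supseteq Y$, both cost at most $M$.

Suppose first that the labels are independent and uniform. Fix $0<i<T$, and let $t\triangleq i/T$. If $x_p$ lies in a star, let $\xi_p$ indicate that this star has label at most $i$; otherwise let $\xi_p\triangleq t$. Define $\zeta_p$ from $y_p$ in the same way.

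If $\xi_p<1$, then $x_p\in C_i$. If $\zeta_p>0$, then $y_p\in C_i$. Moreover, $d(p,C_i)^z\le e_p$ always holds: if $x_p$ is closed, then $\pi(x_p)$ is open, and
$$d(p,\pi(x_p))\le d(p,x_p)+d(x_p,y_p)\le2d(p,X)+d(p,Y).$$
A convex combination of these three bounds gives
$$\mathrm{cost}_w(C_i)\le\Phi_i\triangleq\sum_pw(p)\bigl[(1-\xi_p)a_p+\xi_p\zeta_pb_p+\xi_p(1-\zeta_p)e_p\bigr].$$
We have $\mathbb E\xi_p=t$, $\mathbb E[\xi_p\zeta_p]\ge t^2$, and $b_p\le e_p$. Therefore
$$\mathbb E\Phi_i\le\bigl(1-t+t^2+3^zt(1-t)\bigr)M=\varphi(t)M.$$

We next bound the deviations. If changing the $s$-th of several independent variables changes a function by at most $\Delta_s$, its variance is at most $\frac14\sum_s\Delta_s^2$ [4, Corollary 3.2]. Each bracket in $\Phi_i$ lies in $[0,e_p]$, so we can take $\Delta_s$ to be the total load of star $s$. A star has at most $2T$ centers, none of them heavy. Thus $\Delta_s\le E/(2T^3)$ and $\sum_s\Delta_s\le2E$, whence $\mathrm{Var}\,\Phi_i\le E^2/(4T^3)$. By Chebyshev's inequality, $\Phi_i>\varphi(t)M+E/T$ has probability at most $1/(4T)$.

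The number of centers opened in rounds $1,\dots,i$ and the number closed in these rounds each have variance at most $Tm/4$. Each deviates from its mean by more than $m/T$ with probability at most $T^3/(4m)\le1/(4T^2)$.

By a union bound, some labeling avoids all these events for all $i$. We used only the first two moments of polynomials of degree at most two in the indicators. Four-wise independent labels therefore suffice, and we find a good labeling by enumerating a sample space of polynomial size.

For this labeling, compare the numbers of centers opened and closed on the way to $C_i$ with $\frac iT|Y\setminus X|$ and $\frac iT|X\setminus Y|$. The first error is at most $m/T$ plus the number of early centers. The second is at most $m/T$ plus the number of late centers. These two bounds sum to at most $11m/T$.

A set $S^{(j)}$ in round $i$ consequently has size at most $\max\{|X|,|Y|\}+12m/T$, and $j/m$ is within $12/T$ of both $(i-1)/T$ and $i/T$. This set contains $C_{i-1}$ or $C_i$. Since $\varphi$ is $3^z$-Lipschitz on $[0,1]$, the cost bound follows. Finally, the sets in Steps 4 and 6 consist of $X$ or $Y$ and at most $9m/T$ further centers. ∎

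### 4.3 Keeping Consecutive Solutions Close

The outputs of $\mathcal A$ on two similar instances may be disjoint. We repair this by moving each center slightly, preferably onto a center of the previous solution.

Fix an instance $v$. For $A\subseteq V$, write $\|x\|_A\triangleq(\sum_{p\in A}v(p)d(p,x)^z)^{1/z}$. A facility $c$ is *$r$-robust* if every $x\in F$ with $0<d(c,x)\le r$ satisfies
$$\|c\|_A\le(1+12\eta)\|x\|_A,\qquad\text{where }A=B(c,\,L\,d(c,x)).$$

An $\alpha$-approximate solution $O$ is *normal* if either $\mathrm{OPT}(v)>0$ and $|O|=k$, or $\mathrm{OPT}(v)=0$ and $O$ is the set of clients. The output of $\mathcal A$ is easily made normal. Suppose $|O|\ge2$. For $o\in O$, define
$$D_o\triangleq d(o,O\setminus\{o\}),\qquad r_o\triangleq D_o/(100L).$$
An *anchor* of $o$ is an $r_o$-robust facility in $B(o,r_o)$.

To *anchor $O$ against a set $Y$*, replace each $o\in O$ by an anchor of $o$ in $Y$ if there is one. Otherwise replace it by any anchor of $o$, and keep $o$ if it has none. If $|O|\le1$, do nothing. This takes polynomial time, and it preserves the size because the balls $B(o,r_o)$ are disjoint. We defer the proof of the following lemma to Appendix A.

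**Lemma 4.3.** *Let $v,v'$ differ on at most $j\ge1$ points, and let $O,O'$ be normal solutions for them. Obtain $Y$ by anchoring $O$ against an arbitrary set, and $Y'$ by anchoring $O'$ against $Y$. Then*

*(a) $\mathrm{cost}_v(Y)\le(1+12\eta)^z\,\mathrm{cost}_v(O)$;*

*(b) $|Y\triangle Y'|\le60\Lambda\,(\sigma(v)+\sigma(v')+j)$.*

### 4.4 How Long Does a Solution Last?

Large slack does not by itself give us time to move. One client far from all facilities can dominate the optimum and hide a poor clustering of the others, and a single deletion exposes it. We therefore set aside the clients of largest base cost.

Rank the clients of $w$ by decreasing base cost, breaking ties by a fixed order on $V$. Let $w^{[j]}$ be $w$ without its first $j$ clients. The *horizon* $H=H(w)$ is the least $j\ge0$ such that $\hat\sigma(w^{[j]})\le K(j+1)$. It is at most the number of clients. Let $R(w)$ be the set of the first $\max\{H-1,0\}$ clients, and call $v\triangleq w\setminus R(w)$ the *core* of $w$. By the choice of $H$,
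$$\sigma(w^{[H]})\le\alpha K(H+1),\qquad\text{and}\qquad\sigma(v)>\frac{KH}\alpha=\frac{4GH}\kappa\quad\text{if }H\ge1.\tag{2}$$
The first inequality keeps consecutive solutions close, and the second supplies spare centers. The next lemma, also proved in Appendix A, says that a good solution for the core lasts for $\Omega(\eta H)$ updates.

**Lemma 4.4.** *Let $w$ have horizon $H$ and core $v$. Let $w'$ agree with $w$ outside a set $U$ with $|U|\le\eta H/2$.*

*(a) If $H\ge H_*$, then $H(w')\ge H/G$.*

*(b) If $\mathrm{cost}_v(X)\le\beta\,\mathrm{OPT}(v)$ with $\beta\ge1$, then every finite $W\supseteq R(w)$ satisfies*
$$\mathrm{cost}_{w\setminus W}(X)+u_{w'}(W\cup U)\le\frac\beta{1-2\eta}\,\mathrm{OPT}(w').$$

### 4.5 $(1+\epsilon)\alpha\rho(\gamma)$-Approximation Algorithm for Consistent Clustering

Algorithm 2 divides time into epochs. Epoch $i$ consists of the times $t_i\le t<t_{i+1}=t_i+\ell_i$. Within it, $U^-$ denotes the points updated during $(t_{i-1},t_i]$, and $U_t$ denotes those updated during $(t_i,t]$.

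A *state* is a pair $(C,W)$ of a set of centers and a set of points. The output of this state at time $t$ is $C\cup N(W\cup U_t)$. We start with $t_0=0$, $\ell_0=1$, $H_0=0$, $\bar H_0=H_*$, and $X_0=Y_0=R_0=\emptyset$.

> **Algorithm 2: Epoch $i\ge1$.**
> 1. Compute the horizon $H_i$, the set $R_i=R(w_{t_i})$, and the core $v_i$ of $w_{t_i}$. Let $\bar H_i\leftarrow\max\{H_i,H_*\}$ and $\ell_i\leftarrow\lfloor\bar H_i/H_*\rfloor$.
> 2. Compute a normal solution for $w_{t_i}^{[H_i]}$, and anchor it against $Y_{i-1}$ to get $Y_i$.
> 3. If $H_i=0$, let $X_i\leftarrow Y_i$. Otherwise add to $Y_i$ the nearest facility of the $H_i$-th client, and run reverse greedy on $v_i$ until at most $k-4GH_i$ centers remain. Call the result $X_i$.
> 4. If $H_i\le GH_*$, the epoch is *short*. Use the state $(X_i,R_i)$ throughout.
> 5. Otherwise the epoch is *long*. Build a list of states, starting from $(X_{i-1},\,R_{i-1}\cup U^-)$:
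>    - (i) Add the points of $R_i$ to $W$, one at a time.
>    - (ii) Let $m\leftarrow|X_{i-1}\triangle X_i|$. If $m<T^5$, replace $C$ by $X_i$ at once. Otherwise follow Algorithm 1 on $w_{t_i}\setminus W$ from $X_{i-1}$ to $X_i$, skipping every $S^{(j)}$ with $|j-m/2|<\gamma m/2$.
>    - (iii) Remove the points outside $R_i$ from $W$, one at a time.
> 6. At each time of a long epoch, advance $2QH_*$ positions in the list, stopping at its end.

**Theorem 4.5.** *Let $\epsilon\in(0,1]$ and $\gamma\in[0,1]$. For a suitable $\eta=\Theta(\epsilon)$, Algorithm 2 has ratio $(1+\epsilon)\alpha\rho(\gamma)$ and worst-case recourse $2\gamma k+\mathrm{poly}(\alpha/\epsilon)$. Each update takes polynomially many arithmetic operations and calls to $\mathcal A$. The algorithm is deterministic if $\mathcal A$ is.*

*Proof.* The claims on time and determinism are immediate.

*Consecutive horizons.* We claim that $\bar H_{i-1}$ and $\bar H_i$ are within a factor $G$ of each other. This is clear if both equal $H_*$. Otherwise the larger is the horizon $H>H_*$ of one of the two instances. These differ on at most $\ell_{i-1}\le\eta H/2$ points, so Lemma 4.4(a) proves the claim.

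In a long epoch it follows that $\bar H_{i-1}=H_{i-1}$ and $\bar H_i=H_i$. Writing $H^-\triangleq\min\{H_{i-1},H_i\}$, we then have
$$|U^-\cup U_t|\le\ell_{i-1}+\ell_i\le\frac{2GH^-}{H_*}=\frac{\eta H^-}2.\tag{3}$$
In every epoch, we have $|U_t|\le\ell_i-1\le\eta H_i/2$.

*Recourse.* Let $H^+\triangleq\max\{\bar H_{i-1},\bar H_i\}\le G\bar H_i$. The instances used in Step 2 of epochs $i-1$ and $i$ differ on at most $3H^+$ points. By Eq. (2), their slacks are at most $2\alpha KH^+$. Lemma 4.3(b) gives
$$|Y_{i-1}\triangle Y_i|\le60\Lambda(4\alpha K+3)H^+.$$
Step 3 changes at most $6GH^+$ centers in each of the two epochs, and $W$ changes by at most $3H^+$ points. Passing from $(X_{i-1},R_{i-1}\cup U^-)$ to $(X_i,R_i)$ thus takes at most
$$300\Lambda\alpha KH^+\le Q\bar H_i\le2QH_*\ell_i\tag{4}$$
single changes. Hence every long epoch reaches the end of its list.

The output of the starting state at time $t_i$ differs from $S_{t_i-1}$ by at most one center. Consecutive states in a list differ by one element, except for one leap in (ii) of at most $\max\{T^5,\gamma m+2\}$ centers. Since $m\le2k$, the recourse is at most $2\gamma k+T^5+2QH_*+1$ in a long epoch. It is at most $QGH_*+1$ in a short one.

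*Size.* The state $(X_i,R_i)$ uses at most $k-4GH_i+H_i+\eta H_i/2\le k$ centers. In a long epoch, Eq. (4) gives $12m/T\le H_i\le GH^-$. By Theorem 4.2, every state has $|C|\le k-3GH^-$. By Eq. (3), it also has $|W\cup U_t|\le3GH^-$. Every output is therefore a solution.

*Cost.* By Lemma 4.3(a) and Eq. (1), the set from which Step 3 starts reverse greedy costs at most $(1+12\eta)^z\alpha\,\mathrm{OPT}(v_i)$ on $v_i$. Eq. (2) allows us to apply Lemma 4.1 with $h=4GH_i$, so
$$\mathrm{cost}_{v_i}(X_i)\le\beta\,\mathrm{OPT}(v_i),\qquad\beta\triangleq(1+\eta)(1+12\eta)^z\alpha+\eta.$$
This also holds when $H_i=0$. Let $\beta'\triangleq\beta/(1-2\eta)$. By Eq. (1), the output of a state $(C,W)$ at time $t$ costs at most
$$\Psi(C,W)\triangleq\mathrm{cost}_{w_{t_i}\setminus W}(C)+u_{w_t}(W\cup U_t).$$
We apply Lemma 4.4(b) twice.

1. If $W\supseteq R_i$, take $w=w_{t_i}$ and $U=U_t$. This gives $\Psi(X_i,W)\le\beta'\,\mathrm{OPT}(w_t)$.
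2. If the epoch is long and $W\supseteq R_{i-1}\cup U^-$, then $w_{t_i}\setminus W=w_{t_{i-1}}\setminus W$. Take $w=w_{t_{i-1}}$ and $U=U^-\cup U_t$, as Eq. (3) permits. This gives $\Psi(X_{i-1},W)\le\beta'\,\mathrm{OPT}(w_t)$.

These bounds cover short epochs and phases (i) and (iii). In phase (ii), both apply to the same $W$. Every set $S^{(j)}$ that is not skipped has $\varphi(j/m)\le\rho(\gamma)$. Since $\rho(\gamma)\ge1$, Theorem 4.2 yields
$$\Psi(S^{(j)},W)\le(\rho(\gamma)+\eta)\max\{\Psi(X_{i-1},W),\Psi(X_i,W)\}\le(\rho(\gamma)+\eta)\beta'\,\mathrm{OPT}(w_t).$$
As $\beta'=(1+O(\eta))\alpha$, the theorem follows. ∎

**Is the Factor $\rho$ Needed under Weaker Guarantees?** The bounds on size and cost above hold for every state of an epoch at every time of that epoch, and only phase (ii) loses the factor $\rho$. Changing the schedule therefore removes it.

**Theorem 4.6.** *Ratio $(1+\epsilon)\alpha$ is achievable with amortized recourse $\mathrm{poly}(\alpha/\epsilon)$. There is also a randomized algorithm with worst-case recourse $\mathrm{poly}(\alpha/\epsilon)$ such that $\mathbb E[\mathrm{cost}_{w_t}(S_t)]\le(1+\epsilon)\alpha\,\mathrm{OPT}(w_t)$ for every fixed stream and every $t$.*

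*Proof.* For the first claim, use the state $(X_i,R_i)$ throughout every epoch. By Eq. (4), epoch $i$ makes at most $(2QH_*+1)\ell_i$ changes. Since $\ell_i\le\max\{1,H_i\}\le t_i$, the lengths of the epochs $i\ge1$ begun by time $t$ sum to at most $2t$.

For the second claim, take $\gamma=0$. If a long epoch has $\ell_i<1/\eta$, move to its last state at once. Otherwise split it into $1/\eta$ intervals, each of length at least $\eta\ell_i/2$. Choose one uniformly at random, and traverse the whole list within it, advancing $4QH_*/\eta$ positions per update. The epochs and lists do not depend on these choices. A given time lies in the chosen interval with probability $\eta$, so the expected ratio is at most $(1+\eta(\rho(0)+\eta))\beta'$. ∎

## 5 Inapproximability

We now show that $\rho(\gamma)$ cannot be improved. The bound applies to every sequence of solutions, so neither computing power nor knowledge of the future can evade it.

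**Theorem 5.1.** *For every $k\ge2$, there is a stream of $\mathrm{poly}(k)$ unit-weight insertions with the following property. For every $\gamma\in[0,1]$, every sequence of solutions with worst-case recourse $2\gamma k$ has ratio at least $\rho(\gamma)-O(1/k)$. For $z=1$, this holds even when $F=V$.*

*Proof.* Take a graph with $k$ *rows*, $k$ *columns*, and $k^2$ *cells*, in which cell $(i,j)$ is adjacent to row $i$ and column $j$. Let $d$ be its shortest-path metric, and let $F$ consist of the rows and columns. A cell is at distance $1$ from its own row and column, and at distance $3$ from all other facilities.

Define $q\triangleq\lceil3^z\rceil$, $A\triangleq2qk^3$, and $J\triangleq qkA$. The stream has three stages:

1. Insert $A$ units at every row.
2. Perform $J$ rounds, each inserting one unit at every cell.
3. Insert $3qJk^2$ units at every column.

We may assume that the ratio is at most $q$. After $k$ rounds, the set of all rows costs $k^3$, whereas a solution missing a row costs at least $A>qk^3$. So the solution at that time is the set of rows. At the end, the set of all columns costs $Jk^2+2^zkA\le(1+1/k)Jk^2$, whereas a solution missing a column costs at least $3qJk^2$. So the final solution is the set of columns.

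Let $a$ and $b$ count the open rows and columns. Between these two times, $a-b$ moves from $k$ to $-k$ in steps of at most $2\gamma k$. At some time, therefore, $|a-b|\le\gamma k$.

Let $n\ge k$ be the number of rounds completed by then. The optimum is at most $(1+1/k)nk^2$, as witnessed by the rows in stage 2 and by the columns in stage 3. Since $a+b\le k$, the number of cells whose row and column are both closed is
$$(k-a)(k-b)=\frac{(2k-a-b)^2-(a-b)^2}4\ge\frac{(1-\gamma^2)k^2}4.$$
These cells pay $3^z$ per unit and the others pay $1$. The cost is thus at least $\rho(\gamma)nk^2$, which proves the first claim.

Now let $z=1$ and $F=V$. Only the last count changes. A closed cell pays at least $1$ per unit. It pays at least $2$ if its row and column are closed, and at least $3$ if, in addition, they contain no open cell. At most $k-a-b$ cells are open, so at least $b$ rows and at least $a$ columns are closed and contain no open cell. Subtracting $2$ for each open cell, the cost divided by $n$ is at least
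$$k^2+(k-a)(k-b)+ab-2k=\frac{3k^2+(k-a-b)^2-(a-b)^2}2-2k\ge\rho(\gamma)k^2-2k.\qquad∎$$

Consider any recourse bound that tends to infinity with $k$ but is $o(k)$. By Theorem 4.5 with $\alpha=1$ and Theorem 5.1, the optimal ratio tends to $(3+3^z)/4$.

## 6 Conclusion and Open Questions

With a fixed set of candidate centers, the price of worst-case consistency equals the loss incurred in reconfiguring one clustering into another. It is $\frac32$ for $k$-median and $3$ for $k$-means. Three questions remain.

- Our ratio is tight for unlimited computation. Must a polynomial-time algorithm pay the product $\alpha\rho$, or can it approach $\max\{\alpha,\rho\}$?
- What are the thresholds for $k$-means with $F=V$, for Euclidean space, and for centers that must be current clients?
- Our recourse is a large polynomial in $1/\epsilon$. What is the right dependence?

## A Missing Proofs

*Proof of Lemma 4.1.* We use the averaging argument of [6]. Let $Z$ attain $\sigma=\sigma(v)$, and let $s\triangleq k-|Z|$. Then $s\ge\sigma\ge2h$ and $\mathrm{cost}_v(Z)=s\,\mathrm{OPT}(v)/\sigma$.

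Let $S$ be the current set, with $|S|>k-h$. Let $S'\subseteq S$ consist of one nearest center of $S$ for each center of $Z$. Every client satisfies $d(p,S')\le2d(p,Z)+d(p,S)$, so $\mathrm{cost}_v(S')\le3^z(\mathrm{cost}_v(S)+\mathrm{cost}_v(Z))$.

Closing $x\in S\setminus S'$ increases the cost by at most the cost of serving its cluster from $S'$. These clusters are disjoint, and $|S\setminus S'|\ge s/2$. The greedy step thus increases the cost by at most
$$\frac{2\cdot3^z}s\bigl(\mathrm{cost}_v(S)+\mathrm{cost}_v(Z)\bigr)\le\frac{2\cdot3^z}\sigma\bigl(\mathrm{cost}_v(S)+\mathrm{OPT}(v)\bigr).$$
Over at most $2h$ steps, $\mathrm{cost}_v(S)+\mathrm{OPT}(v)$ grows by a factor of at most $\exp(4\cdot3^zh/\sigma)\le e^{\eta/2}\le1+\eta$. ∎

Lemma 4.3 requires three auxiliary lemmas. Fix an instance $v$, and write $\mu(A)\triangleq(\sum_{p\in A}v(p))^{1/z}$. By Minkowski's inequality, each of the three numbers $\|x\|_A$, $\|y\|_A$, and $d(x,y)\mu(A)$ is at most the sum of the other two. The first lemma adapts the descent of [10].

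**Lemma A.1.** *For every $o\in F$ and $r>0$, there is an $r$-robust facility $c$ such that $\|c\|_A\le2\|o\|_A$ for $A=B(o,r/\eta^2)$.*

*Proof.* Let $c_0\triangleq o$, $\lambda_i\triangleq\eta^{i-2}r$, and $A_i\triangleq B(c_i,\lambda_i)$. Call step $i$ *active* if $\|c_i\|_{A_i}<\eta\lambda_i\mu(A_i)$. In that case let $c_{i+1}$ minimize $\|\cdot\|_{A_i}$ over $F$. Otherwise let $c_{i+1}\triangleq c_i$.

In both cases, $\|c_{i+1}\|_{A_i}\le\|c_i\|_{A_i}$ and $d(c_i,c_{i+1})\le2\eta\lambda_i$. Hence $A_{i+1}\subseteq A_i$. Since $F$ is finite, the sequence is eventually equal to some $c$, and $d(c_i,c)\le3\eta\lambda_i$ for all $i$. For large $i$, the ball $A_i$ contains no client other than $c$.

Repeated use of $\|c_{j+1}\|_{A_j}\le\|c_j\|_{A_j}$ gives
$$\|c_{i+1}\|_{A_i}^z\ge\sum_{j\ge i}\|c_{j+1}\|_{A_j\setminus A_{j+1}}^z.$$
A client $p\in A_j\setminus A_{j+1}$ has $d(p,c_{j+1})>\lambda_{j+1}$, so $d(p,c)\le(1+3\eta)d(p,c_{j+1})$. Therefore
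$$\|c\|_{A_i}\le(1+3\eta)\|c_{i+1}\|_{A_i}.\tag{5}$$
The case $i=0$ gives the claimed comparison with $o$.

For robustness, let $x\in F$ have $\delta\triangleq d(c,x)\in(0,r]$. Take the largest $i$ with $\delta\le\eta^2\lambda_i$. Then $\delta>\eta^3\lambda_i$, so $A_i\subseteq B(c,2\lambda_i)\subseteq B(c,L\delta)$.

If step $i$ is active, then $\|x\|_{A_i}\ge\|c_{i+1}\|_{A_i}$. Otherwise $d(c_i,x)=d(c_{i+1},x)\le4\eta^2\lambda_i$, and
$$\|x\|_{A_i}\ge\|c_i\|_{A_i}-4\eta^2\lambda_i\mu(A_i)\ge(1-4\eta)\|c_{i+1}\|_{A_i}.$$
In both cases Eq. (5) yields $\|c\|_{A_i}\le(1+12\eta)\|x\|_{A_i}$. A client $p\notin A_i$ has $d(p,x)\ge\lambda_i/2$, and hence $d(p,c)\le(1+2\eta^2)d(p,x)$. The inequality thus extends from $A_i$ to $B(c,L\delta)$. ∎

Let $O$ be a normal solution with $|O|\ge2$. The balls $B_o\triangleq B(o,D_o/3)$ are pairwise disjoint, and the clients in $B_o$ belong to the cluster of $o$. Call $o$ *tight* if $\|o\|_{B_o}<\frac\theta2D_o\,\mu(B_o)$, and *loose* otherwise. Anchors of tight centers satisfy their defining conditions with room to spare, which lets them survive a change of solution.

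**Lemma A.2.** *Every tight center $o$ has an anchor. Each of its anchors lies within distance $3\theta D_o$ of $o$ and is $4r_o$-robust.*

*Proof.* Write $a\triangleq\theta D_o$, so that $r_o=30a$. By Markov's inequality, $B(o,a)$ carries at least half the weight of $B_o$. For any $A$ with $B(o,a)\subseteq A\subseteq B_o$, we thus have $\mu(A)>0$ and $\|o\|_A\le a\mu(A)$. Consequently,
$$\Bigl|\frac{\|x\|_A}{\mu(A)}-d(x,o)\Bigr|\le a\qquad\text{for all }x.\tag{6}$$
Each ball $A$ used below lies between $B(o,a)$ and $B_o$.

Apply Lemma A.1 with $r=r_o$. Eq. (6) for $A=B(o,r_o/\eta^2)$ gives $d(c,o)\le3a$, so $c$ is an anchor.

Now let $c$ be any anchor, and suppose that $\delta\triangleq d(c,o)>3a$. Robustness against $x=o$ and Eq. (6) for $A=B(c,L\delta)$ give $\delta-a\le(1+12\eta)a\le2a$, a contradiction.

Finally, let $x\in F$ have $r_o<d(c,x)\le4r_o$, and take $A=B(c,L\,d(c,x))$. Eq. (6) gives $\|c\|_A\le4a\mu(A)$ and $\|x\|_A\ge26a\mu(A)$. So $c$ is $4r_o$-robust. ∎

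**Lemma A.3.** *Let $\mathrm{OPT}(v)>0$, let $O$ be normal, and let $S\subseteq F$ satisfy $\mathrm{cost}_v(S)\le2\alpha\,\mathrm{OPT}(v)$. At most $6\Lambda\sigma(v)$ centers of $O$ are loose. At most $6\Lambda\sigma(v)$ centers $o\in O$ satisfy $d(o,S)>\theta D_o$.*

*Proof.* Let $I$ be either of the two sets of centers. We claim that
$$\sum_{o\in I}\ \sum_{p\text{ in the cluster of }o}v(p)\,(d(p,o)+D_o)^z\le\Lambda\,\mathrm{OPT}(v).\tag{7}$$
For a loose $o$, the clients in $B_o$ contribute at most $(2D_o\mu(B_o))^z\le(4/\theta)^z\|o\|_{B_o}^z$. The other clients of its cluster have $d(p,o)+D_o\le4d(p,o)$. This proves Eq. (7) for the first set. For the second set, $\theta D_o<d(p,O)+d(p,S)$, so $d(p,o)+D_o\le(2d(p,O)+d(p,S))/\theta$. Eq. (7) then follows from Minkowski's inequality.

Join every $o\in O$ to a nearest other center $n(o)$. Each subgraph of this graph has at most as many edges as vertices, so the graph is 3-colorable. Take an independent set $I'\subseteq I$ with $|I'|\ge|I|/3$. The set $Z\triangleq O\setminus I'$ contains $n(o)$ for every $o\in I'$. By Eq. (7), it costs at most $2\Lambda\,\mathrm{OPT}(v)$. The definition of slack gives $|I'|=k-|Z|\le2\Lambda\sigma(v)$. ∎

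*Proof of Lemma 4.3.* (a) Suppose that $o$ is replaced by an anchor $c\ne o$. The ball $A=B(c,L\,d(c,o))$ lies in $B_o$, and $\|c\|_A\le(1+12\eta)\|o\|_A$ by robustness. Every client $p\notin A$ has $d(p,o)\ge(1-1/L)d(p,c)$. Summing over the clusters proves (a).

(b) Let $U$ be the set on which $v$ and $v'$ differ. If both optima are zero, (a) shows that $Y$ and $Y'$ are the two sets of clients, and $|Y\triangle Y'|\le j$.

Otherwise, let $b\triangleq6\Lambda\max\{\sigma(v),\sigma(v')\}+2j$. We may assume that $k>4b$, since $|Y\triangle Y'|\le2k$. We will find at least $k-4b$ disjoint pairs $(o,o')\in O\times O'$ such that
$$d(o,o')\le4\theta D_o,\qquad\tfrac14D_o\le D_{o'}\le4D_o,\qquad B(o,D_o/20)\cap U=\emptyset,\tag{8}$$
where $D_{o'}$ is measured in $O'$.

Suppose first that $\mathrm{OPT}(v)\ge\mathrm{OPT}(v')$, so $|O|=k$. Let $S\triangleq O'\cup N(U)$. By Eq. (1),
$$\mathrm{cost}_v(S)\le\mathrm{cost}_{v'}(O')+u_v(U)\le2\alpha\,\mathrm{OPT}(v).$$
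By Lemma A.3, at least $k-b$ centers $o$ have $d(o,S)\le\theta D_o$ and $B_o\cap(U\cup N(U))=\emptyset$. Each of them has a center $o'\in O'$ within distance $\theta D_o$. In particular, $|O'|\ge2$.

Since $|O'|\le k$, for at least $k-2b$ of these centers $o'$ is the only center of $O'$ in $B_o$. Call such centers $o$ *paired*. They satisfy $D_{o'}\ge(\frac13-\theta)D_o\ge D_o/4$.

Call a paired $o$ *exceptional* if $D_{o'}>3D_o$. No other paired center $\tilde o$ lies within distance $2D_o$ of an exceptional $o$. Otherwise $D_{\tilde o}\le2D_o$, and the two partners would be within distance $(2+3\theta)D_o\le3D_o$.

Hence the nearest other center $n(o)$ of an exceptional $o$ is unpaired. Two exceptional centers $o,\tilde o$ with $D_{\tilde o}\le D_o$ cannot have $n(o)=n(\tilde o)$, as then $d(o,\tilde o)\le2D_o$. So at most $2b$ centers are exceptional. At least $k-4b$ pairs remain, and they satisfy
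$$d(o,o')\le\theta D_o,\qquad\tfrac14D_o\le D_{o'}\le3D_o,\qquad B_o\cap U=\emptyset,$$
which implies Eq. (8).

If $\mathrm{OPT}(v)<\mathrm{OPT}(v')$, the same argument gives these three relations with $o$ and $o'$ exchanged. They imply Eq. (8) too, because then $B(o,D_o/20)\subseteq B(o',(\frac3{20}+\theta)D_{o'})\subseteq B_{o'}$.

At most $6\Lambda\sigma(v)$ of the pairs have a loose $o$. This is Lemma A.3 if $\mathrm{OPT}(v)>0$, and all centers of $O$ are tight if $\mathrm{OPT}(v)=0$.

Consider a pair whose $o$ is tight, and let $c\in Y$ be the anchor that replaced $o$. By Lemma A.2 and Eq. (8),
$$d(c,o')\le7\theta D_o\le r_o/4\le r_{o'}\le4r_o.$$
Moreover, $c$ is $4r_o$-robust for $v$. This property depends only on the weights in $B(c,4Lr_o)\subseteq B(o,D_o/20)$, so it holds for $v'$ as well. Thus $c$ is an anchor of $o'$, and $o'$ is replaced by a member of $Y$. We conclude that $|Y\cap Y'|\ge k-4b-6\Lambda\sigma(v)$, and
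$$|Y\triangle Y'|\le8b+12\Lambda\sigma(v)\le60\Lambda(\sigma(v)+\sigma(v')+j).\qquad∎$$

*Proof of Lemma 4.4.* Write $R\triangleq R(w)$. We first prove a statement used in both parts. Suppose that $H\ge1$. Let $\tilde w$ be any instance that agrees with $w$ outside $R\cup U$, and also on at least $H/2$ points of $R$. Let $\tilde u\triangleq u_{\tilde w}(R\cup U)$. We claim that
$$\mathrm{OPT}(\tilde w)\ge(1-2\eta)(\mathrm{OPT}(v)+\tilde u)\qquad\text{and}\qquad\sigma(\tilde w)\ge\sigma(v)/3.\tag{9}$$

Let $v^\circ\triangleq v\setminus U=\tilde w\setminus(R\cup U)$. Add $N(U)$ to an optimal solution for $v^\circ$ of size $k$. By Eq. (1), the resulting set costs at most $\mathrm{OPT}(v^\circ)+u_v(U)$ on $v$. Eq. (2) allows us to apply Lemma 4.1 to this set with $h=H$. The outcome is a solution and so costs at least $\mathrm{OPT}(v)$. Rearranging gives
$$\mathrm{OPT}(v^\circ)+u_v(U)\ge(1-2\eta)\mathrm{OPT}(v).$$
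Each of the at least $H/2$ unchanged points of $R$ has base cost at least that of any client of $v$. Since $|U|\le\eta H/2$, we get $u_v(U)\le\eta\tilde u$. The first part of Eq. (9) now follows from $\mathrm{OPT}(\tilde w)\ge\mathrm{OPT}(v^\circ)+\tilde u$.

For the second part, let $Z$ attain $\sigma(v)$, and let $s\triangleq k-|Z|\ge\sigma(v)\ge4H$. The set $Z\cup N(R\cup U)$ has at most $k-s/2$ centers and costs at most $\mathrm{cost}_v(Z)+\tilde u$ on $\tilde w$. Using $\mathrm{OPT}(v)\le\mathrm{cost}_v(Z)$, we obtain
$$\sigma(\tilde w)\ge\frac s2(1-2\eta)\frac{\mathrm{OPT}(v)+\tilde u}{\mathrm{cost}_v(Z)+\tilde u}\ge\frac{1-2\eta}2\,\sigma(v)\ge\frac{\sigma(v)}3.$$

(a) Let $0\le j\le H/G$, so $j\le H/4$. We have $|R\setminus U|\ge H-1-\eta H/2\ge3H/4$. In the ranking for $w'$, these points precede all clients outside $R\cup U$. Hence the first $j$ clients of $w'$ lie in $R\cup U$, and Eq. (9) applies to $\tilde w=(w')^{[j]}$. With Eq. (2), this gives
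$$\hat\sigma(\tilde w)\ge\frac{\sigma(v)}{3\alpha}>\frac{KH}{3\alpha^2}\ge K(j+1),$$
where the last step uses $j\le H/(4\alpha^2)$ and $H\ge H_*\ge12\alpha^2$. Thus no such $j$ is the horizon of $w'$.

(b) Let $u'\triangleq u_{w'}(R\cup U)$. By Eq. (1), $\mathrm{cost}_{w\setminus W}(X)+u_v(W)\le\mathrm{cost}_v(X)$. Also, $u_{w'}(W\cup U)\le u_v(W)+u'$. The left-hand side of the claim is therefore at most $\beta(\mathrm{OPT}(v)+u')$.

If $U=\emptyset$, this is at most $\beta\,\mathrm{OPT}(w')$ by Eq. (1). Otherwise $H\ge2/\eta$, so $|R\setminus U|\ge H/2$, and Eq. (9) with $\tilde w=w'$ completes the proof. ∎
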